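\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\f{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\rat}{RatCurves}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Rank two bundles with a second $\P^1$-bundle structure]{On rank two bundles with a second $\P^1$-bundle structure: a short proof}
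\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz, Occhetta and Sol\'a Conde classified the indecomposable rank two bundles on Fano manifolds with $b_2=b_4=1$ whose projectivization is covered by an unsplit family of non-vertical rational curves or, equivalently, has a second $\P^1$-bundle structure. We give a short proof of their theorem. It uses no stability, no contraction theorem and no classification of vector bundles. One identity on ruled surfaces produces both the second fibration and its numerical invariants, and linear algebra then identifies the bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A projective manifold is seldom a $\P^1$-bundle in two different ways. Apart from $\P^1\times\P^1$, the classical examples of Picard number two are the complete flag manifolds of types $A_2$, $B_2$ and $G_2$. Their projections give five rank two bundles, on $\P^2$, $\P^3$, the quadrics $\Q^3$ and $\Q^5$, and the contact manifold $K(G_2)$.

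Mu\~noz, Occhetta and Sol\'a Conde characterized these bundles in \cite[Thm.~6.5]{MOS}. Let $\cE$ be an indecomposable rank two bundle on a Fano manifold $X$ with $b_2=b_4=1$. They showed that $\P(\cE)$ is covered by an unsplit family of non-vertical rational curves if and only if it has a second $\P^1$-bundle structure, and that this happens exactly in the five cases above. To construct the second structure they use a splitting criterion resting on theorems of Bogomolov and Mehta--Ramanathan, a quotient theorem from \cite{BCD}, the structure of Mori contractions with one-dimensional fibers, and the classification of del Pezzo threefolds. They then find the Chern classes of $\cE$ with the help of the arithmetic of $\tan(\pi/(n+1))$, where $n=\dim X$. Finally they prove stability and apply three classification theorems for stable bundles, among them Ottaviani's theorem on Cayley bundles \cite{O}.

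Later proofs start from a manifold on which the fibrations are already given. In that situation Watanabe \cite{Wa} removed the hypothesis on $b_4$, again concluding through stable bundles; see also \cite[Thm.~5]{MOSW}. Arbitrary Picard number is treated in \cite{OSWW} and \cite{GS} by means of Weyl groups and the cohomology of Bott--Samelson varieties.

Our purpose is to prove the whole of \cite[Thm.~6.5]{MOS}, restated as Theorem \ref{thm:main}, without any of these results. In Section \ref{sec:family} we restrict the Chern--Wu relation to the ruled surfaces swept out by the family. This shows directly that the evaluation map of the family is an isomorphism, so the family is itself the second fibration. In Section \ref{sec:numbers} the same identity gives a three-term recurrence, which determines the dimension and the indices. In Section \ref{sec:class} the differential of the projection presents $\cE$, up to a twist, as a quotient of $\Omega_X(2)$. This identifies $\cE$ at once on $\P^2$ and $\P^3$, and after a short computation with Clifford multiplication on $\Q^5$.

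Several ideas are borrowed. Combining the Chern--Wu relation with products of nef classes, and comparing bases of the Picard group, come from \cite{MOS}. The \'etale cover in Lemma \ref{lem:a} is in the spirit of \cite[Prop.~1.2]{AW} and \cite[Prop.~2.4]{MOS}. Once the second fibration is known, the case $\Gamma=f$ of Lemma \ref{lem:key} is a computation of Watanabe \cite[Sect.~3]{Wa}, who follows Mok \cite{Mok}; the use of tangent directions of lines is also familiar from \cite{Mok}. Our integers $a,b$ are, up to sign, the Cartan integers of \cite{MOSW,OSWW}. The description of Cayley bundles by spinors is due to Ottaviani \cite{O}, and is interpreted in terms of planes in \cite{OS}. What we add is the use of the ruled surface identity \emph{before} any fibration is known, and the direct extraction of the spinor from the second fibration.

\subsection{Setup}\label{ssec:setup}
We work over $\C$.

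\begin{set}\label{set:main}
$X$ is a Fano manifold of dimension $n$ with $\Pic(X)=\Z H_X$, $H_X$ ample, and $b_4(X)=1$; in particular $n\geq 2$. We write $-K_X=i_XH_X$. The bundle $\cE$ on $X$ is indecomposable of rank two, with $\det\cE=\cO_X(c_1)$.
\end{set}

Let $\pi:Z=\P(\cE)\to X$ be the bundle of one-dimensional quotients, $f$ a fiber, $L$ the tautological divisor and $H=\pi^*H_X$. Then $\Pic(Z)=\Z H\oplus\Z L$, and the relative canonical divisor is $K=c_1H-2L$. The Chern--Wu relation says that $K^2=\pi^*(c_1(\cE)^2-4c_2(\cE))$. As $b_4(X)=1$, there is a rational number $\Delta$ such that, numerically,
\begin{equation}\label{eq:CW}
K^2=\Delta H^2.
\end{equation}

A \emph{family of rational curves} on $Z$ is an irreducible component $\cM$ of $\rat^n(Z)$. Its universal family $p:\cU\to\cM$ is a \emph{smooth $\P^1$-fibration}, that is, a smooth projective morphism with fibers $\P^1$. The evaluation $\ev:\cU\to Z$ maps each fiber birationally onto its image. The family is \emph{dominating} if $\ev$ is dominant, and \emph{unsplit} if $\cM$ is proper. In the latter case $\cM$ is the normalization of a projective subvariety of $\Chow(Z)$; see \cite[II.2.11, II.2.12]{K}. The term \emph{$\P^1$-bundle} is reserved for projectivizations of rank two vector bundles.

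We use the following standard facts.

\begin{enumerate}
\item[(A)] For an unsplit dominating family $\cM$ there are a dense open set $Z^0\subset Z$ and a proper surjective morphism $Z^0\to T$ whose fibers are equivalence classes for the relation of being joined by a chain of curves of $\cM$. If $T$ is a point, then $Z$ has Picard number one \cite[IV.4.16, IV.3.13.3]{K}.
\item[(B)] Fano manifolds are simply connected. A Fano surface of Picard number one is $\P^2$. A Fano $n$-fold of index $n+1$ is $\P^n$, and one of index $n$ is $\Q^n$ \cite{KO}.
\item[(C)] Let $q$ be a nondegenerate quadratic form on $V=\C^7$, and let $\Cl(V)$ be its Clifford algebra, in which $v^2=q(v)$. The spin module $\bS$ is an eight-dimensional $\Cl(V)$-module. For every three-dimensional isotropic subspace $P\subset V$ it is free of rank one over the subalgebra $\bigwedge P\subset\Cl(V)$; this is its usual construction \cite[\S 20.1]{FH}.
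\end{enumerate}

\section{Unsplit families of rational curves on $\P(\cE)$}\label{sec:family}

In this section and the next, $(X,\cE)$ is as in Setup \ref{set:main} and $\cM$ is an unsplit dominating family on $Z$ whose curves $f'$ satisfy $\mu:=H\cdot f'>0$. Our first goal is to show that these curves are the fibers of a smooth morphism. Put
$$
a:=K\cdot f'\in\Z,\qquad h:=\frac{H}{\mu},\qquad h':=\frac{ah-K}{2}.
$$
Then $h,h'$ is a basis of $\Pic(Z)\otimes\Q$, with
$$
h\cdot f=h'\cdot f'=0,\qquad h\cdot f'=h'\cdot f=1.
$$
Setting $c:=(a^2-\Delta\mu^2)/4$, relation (\ref{eq:CW}) becomes
\begin{equation}\label{eq:quad}
h'^2-a\,hh'+c\,h^2=0.
\end{equation}

Indecomposability is needed only for the following lemma.

\begin{lemma}\label{lem:a}
The integer $a$ is not zero.
\end{lemma}

\begin{proof}
Since $Z$ has Picard number two, the variety $T$ in (A) has positive dimension. Shrink it so that it is smooth, choose two distinct prime divisors on it, and let $W\subset Z$ be the reduced closure of the inverse image of their union. A curve of $\cM$ lying in a general fiber of $Z^0\to T$ misses $W$. So each component of $W$ is numerically a positive integral multiple of $h'$, and $W\equiv mh'$ with $m\geq2$.

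Suppose that $a=0$. Then $W\in|mL+kH|$ with $2k=-mc_1$, and $W$ is defined by a section of $S^m\cE(k)$, that is, by a family of binary forms of degree $m$. Its discriminant is a section of
$$
(\det\cE)^{\otimes m(m-1)}\otimes\cO_X\big((2m-2)k\big)\cong\cO_X.
$$
This section is nonzero because $W$ is reduced, so it vanishes nowhere. Hence $W\to X$ is an \'etale cover of degree $m$. As $X$ is simply connected, $W$ is a union of $m\geq2$ disjoint sections of $\pi$. Two of them split $\cE$, a contradiction.
\end{proof}

Let $\Gamma\subset\cU$ be an irreducible curve which is not a fiber of $p$, and let $B$ be its normalization. Consider the ruled surface $S=B\times_\cM\cU\to B$ and the natural map $g:S\to Z$. Define
$$
m_\Gamma:=\ev^*h'\cdot\Gamma,\qquad e_\Gamma:=(g^*h)^2.
$$

\begin{lemma}\label{lem:key}
For every such curve $\Gamma$ we have
\begin{equation}\label{eq:key}
a\,m_\Gamma=c\,e_\Gamma,\qquad e_\Gamma>0,\qquad m_\Gamma>0.
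\end{equation}
\end{lemma}

\begin{proof}
The class $g^*h'$ has degree zero on a fiber $F$ of $S\to B$, and degree $m_\Gamma$ on the section given by $B\to\Gamma$. Thus $g^*h'\equiv m_\Gamma F$. Since $g^*h\cdot F=1$, the pull-back of (\ref{eq:quad}) to $S$ is the stated equality.

The image of $g$ contains infinitely many curves, so $g$ is generically finite and the pull-back of an ample class has positive square. This square is a linear combination of $e_\Gamma$ and $m_\Gamma$, so they do not both vanish. As $a\neq0$, the equality forces $e_\Gamma\neq0$, and then $e_\Gamma>0$ because $h$ is nef.

It follows that $m_\Gamma$ has the sign of $c/a$, \emph{whatever the curve $\Gamma$}. Since $\ev$ is surjective, we may choose $\Gamma$ mapping onto $f$. This curve is not a fiber of $p$, because $h\cdot f=0$, and it has $m_\Gamma>0$, because $h'\cdot f=1$.
\end{proof}

\begin{proposition}\label{prop:iso}
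The evaluation $\ev:\cU\to Z$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}, the only irreducible curves on which $\ev^*h'$ has degree zero are the fibers of $p$. These are not contracted by $\ev$, so $\ev$ is finite.

Let $C$ be a general curve of the family and $z$ a general point of $C$. Then $\ev$ is \'etale over $z$, so every point of $\ev^{-1}(z)$ lies on an irreducible curve mapping onto $C$. Since $h'\cdot C=0$, such a curve is a fiber of $p$. Only one fiber maps onto $C$, because $\cM\to\Chow(Z)$ is generically injective, and it does so birationally. Hence $\ev^{-1}(z)$ is a single point. Thus $\ev$ is finite and birational onto a smooth variety, and so it is an isomorphism.
\end{proof}

\section{Numerical invariants of the two fibrations}\label{sec:numbers}

We now identify $\cU$ with $Z$ and write $\f:Z\to Y$ for $p:\cU\to\cM$. This is a smooth $\P^1$-fibration, so $Y$ is a smooth projective $n$-fold. Let $K'$ be its relative canonical divisor and put $b:=K'\cdot f\in\Z$. Comparing degrees on $f$ and $f'$ gives
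\begin{equation}\label{eq:K}
-K=2h'-ah,\qquad -K'=2h-bh'.
\end{equation}
Pull-back identifies $\Pic(Y)$ with the group of classes in $\Pic(Z)$ of degree zero on $f'$, which is infinite cyclic. Let $H_Y$ be the ample generator, and write $H':=\f^*H_Y=\mu'h'$ and $-K_Y=i_YH_Y$. From $-K_Z\cdot f=-K_Z\cdot f'=2$ we obtain
\begin{equation}\label{eq:index}
i_X\mu=a+2,\qquad i_Y\mu'=b+2.
\end{equation}

\begin{proposition}\label{prop:ab}
The integers $a$ and $b$ are positive, and $(ab,n)$ is $(1,2)$, $(2,3)$ or $(3,5)$. In particular $Y$ is Fano.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:key} to $\Gamma=f$, for which $m_f=1$. The relative canonical class of a ruled surface has square zero, so $0=(g^*K')^2=4e_f-4b$. Therefore $b=e_f>0$ and $c=a/b$.

Set $d_k:=h^{n+1-k}h'^k$ for $0\leq k\leq n+1$. Since $h$ and $h'$ are pull-backs of ample classes on $n$-folds, $d_k\geq0$ and $d_0=d_{n+1}=0$. Moreover $d_1=H_X^n/\mu^n>0$. By (\ref{eq:quad}),
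$$
d_{k+1}=a\,d_k-c\,d_{k-1}\qquad(1\leq k\leq n).
$$
In particular $ad_1=d_2\geq0$, so $a>0$ and $c>0$. The numbers $t_k:=c^{(1-k)/2}d_k/d_1$ satisfy
$$
t_0=0,\qquad t_1=1,\qquad t_{k+1}=\sqrt{ab}\;t_k-t_{k-1}.
$$
If $ab\geq4$ they are strictly increasing, by induction, and this contradicts $t_{n+1}=0$. For the other values of $ab$ the recurrence gives
$$
\begin{array}{c|l}
ab&t_0,\ t_1,\ t_2,\ \dots\\\hline
1&0,\ 1,\ 1,\ 0,\ -1\\
2&0,\ 1,\ \sqrt2,\ 1,\ 0,\ -1\\
3&0,\ 1,\ \sqrt3,\ 2,\ \sqrt3,\ 1,\ 0,\ -1
\end{array}
$$
As $t_0,\dots,t_{n+1}$ are nonnegative and $t_{n+1}=0$, we get $n=2,3,5$ respectively.
\end{proof}

\begin{lemma}\label{lem:mu}
We have $\mu=\mu'=1$.
\end{lemma}

\begin{proof}
If $n=2$, then $X\cong Y\cong\P^2$ and the claim follows from (\ref{eq:index}). Assume $n>2$ and put $\delta:=\gcd(\mu,L\cdot f')$. This is the least positive degree of a divisor on $f'$, so it divides $-K_Z\cdot f'=2$. Since $H'$ generates the classes of degree zero on $f'$, we have
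$$
\delta H'=\mu L-(L\cdot f')H,
$$
whence $\mu=\delta\mu'$. By (\ref{eq:index}), $\mu'$ divides both $a+2$ and $b+2$. These two numbers are $3$ and $4$, or $3$ and $5$, in some order. So $\mu'=1$ and $\mu=\delta\leq2$.

If $\delta=2$, then (\ref{eq:index}) forces $a=2$, so $b=1$, $n=i_Y=3$ and $Y\cong\Q^3$. The obstruction for $\f$ to be a $\P^1$-bundle lies in the analytic group $H^2(\Q^3,\cO^*)$, which vanishes because $H^2(\Q^3,\cO)=H^3(\Q^3,\Z)=0$. Thus some divisor has degree one on $f'$, contradicting $\delta=2$.
\end{proof}

\section{Bundles with a second $\P^1$-bundle structure}\label{sec:class}

Lemma \ref{lem:mu} says that $H\cdot f'=H'\cdot f=1$, so $Z=\P(\f_*\cO_Z(H))=\P(\pi_*\cO_Z(H'))$. We have reached the following situation, which is symmetric in $X$ and $Y$.

\begin{set}\label{set:two}
$\pi:Z\to X$ and $\f:Z\to Y$ are $\P^1$-bundles over Fano $n$-folds of Picard number one, of indices $a+2$ and $b+2$. Here $a,b>0$, the pair $(ab,n)$ is $(1,2)$, $(2,3)$ or $(3,5)$, and
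$$
-K=2H'-aH,\qquad -K'=2H-bH'.
$$
We put $\cF:=\pi_*\cO_Z(H')$, so that $Z=\P(\cF)$ and $\det\cF=\cO_X(a)$.
\end{set}

It remains to compare $Z$ with the homogeneous models, which we now recall.

\begin{example}\label{ex:flags}
The complete flag manifold of a simple group of rank two has two projections, and both are projectivizations of indecomposable rank two bundles. In type $A_2$ each of them is $\P(T_{\P^2})$. In type $B_2$ they are given by a null-correlation bundle $\cN$ on $\P^3$, that is, the cokernel of a nowhere vanishing map $\cO(-1)\to\Omega_{\P^3}(1)$, and by the spinor bundle $\cS$ on $\Q^3$; see \cite{SW}. In type $G_2$ they are given by a Cayley bundle $\cC$ on $\Q^5$ and by the restriction $\cQ$ of the universal quotient bundle to $K(G_2)\subset\G(1,6)$; see \cite[1.3]{O}. The Cayley bundles are the translates of this $G_2$-homogeneous bundle by the automorphisms of $\Q^5$.
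\end{example}

The next lemma will settle the case of $\Q^5$. With the notation of (C), regard $\Q^5$ as the set of isotropic one-dimensional subspaces of $V$, so that $\cO(-1)\subset V\otimes\cO$. For a nonzero isotropic vector $x$, a subscript $x$ denotes the fiber at the point $\C x$.

\begin{lemma}\label{lem:spinor}
Up to the action of the orthogonal group of $V$, there is at most one rank three isotropic subbundle $\cP\subset V\otimes\cO_{\Q^5}$ which contains $\cO(-1)$ and has determinant $\cO(-2)$.
\end{lemma}

\begin{proof}
Filter the trivial bundle $\bS\otimes\cO$ by Clifford multiplication:
$$
\bS\otimes\cO\ \supset\ \cP\bS\ \supset\ \cP^2\bS\ \supset\ \cP^3\bS\ \supset\ 0.
$$
By (C) these are subbundles, the first quotient $\cR$ is a line bundle, and the successive quotients are $\bigwedge^k\cP\otimes\cR$ for $k=0,\dots,3$. Taking degrees gives $8\deg\cR+4\deg\cP=0$. So $\cR\cong\cO(1)$ and $\cP^3\bS\cong\cO(-1)$. The inclusion $\cP^3\bS\subset\bS\otimes\cO$ is therefore given by a \emph{linear} map $s:V\to\bS$. For every nonzero isotropic $x$ it satisfies $s(x)\neq0$ and $\cP_x\,s(x)=0$.

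Since $x\in\cP_x$, the quadratic map $x\mapsto x\,s(x)$ vanishes wherever $q$ does. Hence $x\,s(x)=q(x)\psi$ on $V$, for some $\psi\in\bS$. Multiplying by $x$ and cancelling $q(x)$, we find $s(x)=x\psi$. The annihilator in $V$ of a nonzero element of $\bS$ is isotropic, so it has dimension at most three. Consequently
\begin{equation}\label{eq:planes}
\cP_x=\{v\in V\mid vx\psi=0\}.
\end{equation}
The map $v\mapsto v\psi$ is injective: it kills no nonzero isotropic vector, since $s$ does not, and the non-isotropic vectors are invertible in $\Cl(V)$.

Let $\cP'$ be a second such bundle, with spinor $\psi'$. The pairs $(u,v)\in V\oplus V$ with $u\psi=v\psi'$ form a subspace of dimension at least $14-8=6$, which injects into both factors. So for a general such pair neither $u$ nor $v$ is isotropic, and $\psi'=\gamma\psi$ with $\gamma=v^{-1}u$. Conjugation by a non-isotropic vector acts on $V$ as minus a reflection. Thus $\sigma(w):=\gamma w\gamma^{-1}$ is an orthogonal transformation of $V$. Since $\sigma(w)\sigma(x)\psi'=\gamma\,wx\psi$, formula (\ref{eq:planes}) gives $\cP'_{\sigma(x)}=\sigma(\cP_x)$.
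\end{proof}

\begin{proposition}\label{prop:flag}
In Setup \ref{set:two}, $Z$ is the complete flag manifold of type $A_2$, $B_2$ or $G_2$, and $\pi$, $\f$ are its two projections.
\end{proposition}

\begin{proof}
It suffices to identify $Z$, since a manifold of Picard number two has at most two elementary contractions. By symmetry we may assume that $b=1$. By (B), $X$ is $\P^2$, $\P^3$ or $\Q^5$, according as $a=1$, $2$ or $3$.

As $H\cdot f'=1$, the map $\pi$ embeds each fiber of $\f$ as a line in $X$. Hence the natural map $\pi^*\Omega_X\to\Omega_{Z/Y}=\cO_Z(H'-2H)$ is surjective. Twisting by $2H$ and pushing forward, we obtain
$$
\theta:\Omega_X(2)\longrightarrow\cF.
$$
For $x\in X$, the image of $\theta_x$ is a base point free subspace of $\cF_x=H^0(\P^1,\cO(1))$, so it is the whole space. Thus $\theta$ is surjective. By construction, the one-dimensional subspaces of the fiber at $x$ of the subbundle $\cF^\vee(2)\subset T_X$ are exactly the tangent directions of the lines $\pi(f')$ with $f'$ meeting $\pi^{-1}(x)$.

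If $a=1$, then $\theta$ is an isomorphism and $Z\cong\P(T_{\P^2})$.

If $a=2$, the kernel of $\theta$ is a line bundle of degree zero. So $\cF(-1)$ is a null-correlation bundle by definition.

If $a=3$, let $\cP\subset\cO(-1)^\perp\subset V\otimes\cO$ be the inverse image of
$$
\cF^\vee(1)\subset T_{\Q^5}(-1)=\cO(-1)^\perp/\cO(-1).
$$
It has rank three and degree $-1+(-3+2)=-2$. Each $\cP_x$ is a union of affine cones over lines of $\Q^5$, so it is isotropic. By Lemma \ref{lem:spinor} the bundle $\cF^\vee(1)=\cP/\cO(-1)$ is unique up to automorphisms of $\Q^5$. Hence there is at most one $Z$ with $(a,b)=(3,1)$, up to isomorphism. The flag manifold of type $G_2$ is one, as its bases are fivefolds of indices $5$ and $3$ and each of the two fundamental line bundles has degree one on the fibers that it does not contract.
\end{proof}

We can now prove the theorem of Mu\~noz, Occhetta and Sol\'a Conde.

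\begin{theorem}[{\cite[Thm.~6.5]{MOS}}]\label{thm:main}
For $(X,\cE)$ as in Setup \ref{set:main}, these conditions are equivalent:
\begin{enumerate}
\item there is an unsplit dominating family of rational curves on $\P(\cE)$ with positive $H$-degree;
\item there is a second contraction of $\P(\cE)$, and it is a $\P^1$-bundle;
\item up to twisting $\cE$ by a line bundle, $(X,\cE)$ is one of the pairs
$$
(\P^2,T_{\P^2}),\quad(\P^3,\cN),\quad(\Q^3,\cS),\quad(\Q^5,\cC),\quad(K(G_2),\cQ)
$$
of Example \ref{ex:flags}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\,$\Rightarrow$\,(3).\quad By Propositions \ref{prop:iso} and \ref{prop:ab} and Lemma \ref{lem:mu}, together with (\ref{eq:K}) and (\ref{eq:index}), we are in Setup \ref{set:two}. By Proposition \ref{prop:flag}, $\pi$ is one of the projections in Example \ref{ex:flags}, and $\pi$ determines $\cE$ up to a twist.

\smallskip
(3)\,$\Rightarrow$\,(2).\quad Take the other projection of the flag manifold.

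\smallskip
(2)\,$\Rightarrow$\,(1).\quad Any deformation of a fiber of the second contraction is contracted too, so it is again a fiber. The fibers therefore form a family of rational curves, which is proper and dominating. They are not fibers of $\pi$, so their $H$-degree is positive.
\end{proof}

\begin{remark}
The hypothesis $b_4(X)=1$ was used only to ensure $n\geq2$ and relation (\ref{eq:CW}). It cannot be omitted from the theorem. The projectivization of a spinor bundle on $\Q^4$ is also a $\P^2$-bundle over $\P^3$; the lines in these planes satisfy (1), while (2) fails.
\end{remark}

\begin{thebibliography}{OSWW}

\bibitem[AW]{AW} M. Andreatta and J.A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[BCD]{BCD} L. Bonavero, C. Casagrande and S. Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. \textbf{9} (2007), 45--57.

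\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory. A first course}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem[GS]{GS} I. Grojnowski and N.I. Shepherd-Barron, \emph{Recognizing flag varieties and reductive groups}, arXiv:2509.03504.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[K]{K} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Mok]{Mok} N. Mok, \emph{On Fano manifolds with nef tangent bundles admitting $1$-dimensional varieties of minimal rational tangents}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2639--2658.

\bibitem[MOS]{MOS} R. Mu\~noz, G. Occhetta and L.E. Sol\'a Conde, \emph{On rank $2$ vector bundles on Fano manifolds}, arXiv:1104.1490.

\bibitem[MOSW]{MOSW} R. Mu\~noz, G. Occhetta, L.E. Sol\'a Conde and K. Watanabe, \emph{Rational curves, Dynkin diagrams and Fano manifolds with nef tangent bundle}, arXiv:1304.3928.

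\bibitem[OS]{OS} G. Occhetta and L.E. Sol\'a Conde, \emph{Deformation of Bott--Samelson varieties and variations of isotropy structures}, arXiv:1804.05702.

\bibitem[OSWW]{OSWW} G. Occhetta, L.E. Sol\'a Conde, K. Watanabe and J.A. Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 573--607.

\bibitem[O]{O} G. Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\bibitem[SW]{SW} M. Szurek and J.A. Wi\'sniewski, \emph{Fano bundles over $\P^3$ and $Q_3$}, Pacific J. Math. \textbf{141} (1990), 197--208.

\bibitem[Wa]{Wa} K. Watanabe, \emph{$\P^1$-bundles over projective manifolds of Picard number one each of which admit another smooth morphism of relative dimension one}, arXiv:1201.3558.

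\end{thebibliography}

\end{document}
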